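\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Knutsen's criterion for isolated smooth curves]
{A short proof of Knutsen's criterion for isolated smooth curves
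in Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Knutsen's criterion for a linear system on a
surface in a nodal $K$-trivial threefold to contribute smooth isolated
curves to a general deformation of the threefold. Serre duality on the
surface exhibits the obstruction bundle as the cokernel of a matrix of
linear forms. The argument needs neither the theory of Clemens and Kley
nor a local study of curves through nodes, and it removes one hypothesis
from the criterion. We also rederive the application to Calabi-Yau
complete intersections.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Curves in a Calabi-Yau threefold have expected dimension zero, but it is
not easy to exhibit curves that really are isolated. A method going back
to Clemens \cite{cl}, and developed for rational curves in
\cite{katz,og,EJS}, is to place the curve on a surface $X$ inside a nodal
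threefold $Y$ and then to deform $Y$. In positive genus the curve moves in
a linear system $|\cL|$ on $X$, and one has to find the members of $|\cL|$
that survive the deformation. They are the zeros of a section of an
obstruction bundle $\cQ$ on $|\cL|$.

This approach was set up by Kley \cite{kl1,kl2} and by Clemens and Kley
\cite{ck}. Knutsen \cite[Thm.~1.1]{kn} repaired a gap in \cite{kl1} and
obtained a criterion for the surviving curves to be smooth and isolated,
which has since been applied in \cite{kn2,yu}. His proof, the only one
known to us, starts with a local and global analysis of the normal sheaves
of curves through the nodes. This shows that such curves form a normal
crossing divisor in $|\cL|$. Then \cite[Thms.~3.3 and 3.5]{ck} identify
$\cQ$ with the sheaf of differentials with logarithmic poles along this
divisor. A residue computation from \cite{ck} and results of Dolgachev and
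Kapranov \cite{dk} then control the sections of $\cQ$.

The purpose of this paper is to replace all of these steps by one exact
sequence on $X$ and a count of dimensions. We begin with the hypotheses,
numbered as in \cite{kn}.

\medskip
\noindent{\bf Setting and assumptions.}
Fix a smooth projective variety $P$ of dimension $r\geq4$, a sum of line
bundles $\cE=\cM_1\oplus\cdots\oplus\cM_{r-3}$ on $P$, and a regular
section $s_0=(s_{0,1},\ldots,s_{0,r-3})$ of $\cE$. Put
\[
Y=Z(s_0)\ \subset\ Z=Z(s_{0,1},\ldots,s_{0,r-4}),
\]
so that $Z=P$ when $r=4$. Fix also a smooth surface $X\subset Y$ with
$H^1(\cO_X)=0$ and a line bundle $\cL$ on $X$, and write $n=\dim|\cL|$.
The hypotheses are:
\begin{itemize}
\item[(A1)] $\omega_Y\simeq\cO_Y$;
\item[(A2)] $Z$ is smooth at all points of $X$, the set $S$ of singular
points of $Y$ on $X$ consists of $\ell$ nodes, and $\ell\geq n+2$;
\item[(A3)] $|\cL|$ is nonempty, with smooth irreducible general member;
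\item[(A5)] the inclusion $H^0(\cN_{C/X})\subset H^0(\cN_{C/Y})$ is an
equality for every $C\in|\cL|$;
\item[(A6)] $H^1(\cN_{C/P})=0$ for every $C\in|\cL|$;
\item[(A7)] the restriction $H^0(P,\cM_{r-3})\to H^0(\cM_{r-3}|_S)$ has
rank $\ell-1$.
\end{itemize}
Condition (A4) of \cite{kn} requires that a general member of $|\cL|$
through a node be smooth at that node. We do not assume it.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)} and {\rm(A5)--(A7)}. Let $s\in H^0(P,\cE)$ be
general and put $Y_t=Z(s_0+ts)$. Then $|\cL|$ has an analytic neighborhood
in $\Hilb P$ whose intersection with $\Hilb Y_t$, for every sufficiently
small $t\neq0$, consists of exactly
\[
\binom{\ell-2}{n}
\]
reduced points. These points are smooth, irreducible, isolated curves in
$Y_t$. They depend holomorphically on $t$ and specialize to distinct
members of $|\cL|$ at $t=0$.
\end{theorem}

The same exact sequence also serves to check (A5) in practice. We use it
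to rederive the main application, \cite[Thm.~1.2]{kn}.

\begin{theorem}\label{thm:cicy}
A general Calabi-Yau complete intersection threefold contains smooth
isolated rational curves of every degree $d\geq1$. It contains smooth
isolated curves of genus $g$ and of every degree $d\geq d_0$ for the
following values of $g$ and $d_0$.
\begin{itemize}
\item[(a)] Type $(5)$: $d_0=3$ for $g=1$; $d_0=g+3$ for $2\leq g\leq6$;
$d_0=g+2$ for $7\leq g\leq9$; $d_0=11$ for $g=10$;
$d_0=\frac{g+13}{2}$ for $11\leq g\leq22$.
\item[(b)] Type $(4,2)$: $d_0=3,5$ for $g=1,2$; $d_0=g+4$ for
$3\leq g\leq8$; $d_0=g+3$ for $9\leq g\leq11$;
$d_0=\frac{g+16}{2}$ for $12\leq g\leq15$.
\item[(c)] Type $(3,3)$: $d_0=3,5$ for $g=1,2$; $d_0=g+4$ for
$3\leq g\leq7$.
\item[(d)] Type $(3,2,2)$: $d_0=3,5,7$ for $g=1,2,3$; $d_0=g+5$ for
$4\leq g\leq10$.
\item[(e)] Type $(2,2,2,2)$: $d_0=4,6,7$ for $g=1,2,3$.
\end{itemize}
\end{theorem}

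The idea behind Theorem \ref{thm:main} is to work with the \emph{conormal}
sheaf $\cK$ of $X$ in $Y$. The normal sheaf is $\omega_X$ and does not see
the nodes, whereas $\cK\simeq\cJ_S\otimes\omega_X^\vee$
(Section \ref{sec:surf}). In Section \ref{sec:obs} we show that the fiber
of $\cQ$ at $C$ is $\Ext^1(\cK,\cO_C)$, and we compute it from
$0\to\cL^\vee\to\cO_X\to\cO_C\to0$. The computation is the same for all
$C$, whether or not $C$ is smooth, reduced or disjoint from $S$. It gives
a resolution
\[
0\longrightarrow\cO_{\PP^n}(-1)^{\oplus(\ell-n-1)}\longrightarrow
\cO_{\PP^n}^{\oplus(\ell-1)}\longrightarrow\cQ\longrightarrow0
\]
whose generators come from $H^0(P,\cE)$. Theorem \ref{thm:main} follows in
Section \ref{sec:proof}, and its proof uses only textbook results.
Sections \ref{sec:k3} and \ref{sec:appl} prove Theorem \ref{thm:cicy}.
There we use, as does \cite{kn}, the existence theorems of \cite{mori,kn1}
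for curves on $K3$ surfaces.

Several ingredients are borrowed. The description of $\Hilb Y_t$ as a zero
scheme and the final use of the implicit function theorem are Kley's
\cite[Prop.~1.4 and Thm.~1.5]{kl1}, \cite{kl2}. The duality count in Lemma
\ref{lem:fiber} is adapted from \cite[Prop.~4.3]{kn}, and the use of (A7)
and global generation to obtain reduced zeros is also Knutsen's. A
resolution of the above shape is known for logarithmic bundles by
\cite{dk}; our point is that it can be obtained for $\cQ$ directly. The
combination of a Koszul complex with Serre duality for $\cJ_S$ is familiar
from the Cayley-Bacharach theorem \cite{gh}. Sections \ref{sec:k3} and
\ref{sec:appl} follow the plan of \cite[\S\S6--7]{kn}.

\subsection*{Conventions and definitions}
We work over $\CC$, and surfaces are connected. A node is an ordinary
double point. A curve $C\subset V$ is \emph{isolated} if it is a reduced
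isolated point of $\Hilb V$, that is, if $H^0(\cN_{C/V})=0$. Ideal sheaves
are denoted by $\cJ$, and $\cJ_S=\cJ_{S/X}$. Unless indicated otherwise,
$\Hom$ and $\Ext$ are taken on $X$.

\section{Surfaces through nodes on $K$-trivial threefolds}
\label{sec:surf}

In this section we assume only (A1) and (A2). Write
\[
\cN=\cN_{X/P},\qquad \cM=\cM_{r-3}|_X,\qquad \cK=\cJ_{X/Y}/\cJ_{X/Y}^2,
\]
and let $\varphi\colon\cN\to\cE|_X$ be the derivative of $s_0$ along $X$.

\begin{lemma}\label{lem:conormal}
We have $\cK\simeq\cJ_S\otimes\omega_X^\vee$, and the sequence
\begin{equation}\label{eq:conormal}
0\longrightarrow\cE^\vee|_X\xrightarrow{\ \varphi^\vee\ }\cN^\vee
\longrightarrow\cK\longrightarrow0
\end{equation}
is exact. For $\xi\in S$, the summand $\cM(\xi)$ of the fiber $\cE(\xi)$
injects into $\coker\varphi(\xi)$.
\end{lemma}

\begin{proof}
The threefold $Y$ is cut out in $Z$ by $f=s_{0,r-3}|_Z$, so $\cK$ is the
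cokernel of $df\colon\cM^\vee\to\cN_{X/Z}^\vee$. Locally, let $x=y=0$
define $X$ in $Z$ and write $f=xu+yv$. Then $df=(u,v)|_X$, which vanishes
exactly at the points of $S$. At such a point the quadratic part of $f$
has rank four, so $x,y,u,v$ are local coordinates on $Z$. Hence the zero
scheme of $df$ is the reduced set $S$, and the Koszul complex gives
\[
\cK\simeq\cJ_S\otimes\det\cN_{X/Z}^\vee\otimes\cM.
\]
By (A1) and adjunction, $\omega_Z|_X\simeq\cM^\vee$ and
$\det\cN_{X/Z}\simeq\omega_X\otimes\cM$. This proves the first claim.

The sequence \eqref{eq:conormal} is right exact because the components of
$s_0$ generate $\cJ_{Y/P}$. Its terms have ranks $r-3$, $r-2$ and $1$, so
$\varphi^\vee$ is generically injective, hence injective. Finally, a
vector that $\varphi(\xi)$ maps into $\cM(\xi)$ lies in $\cN_{X/Z}(\xi)$.
Its image is therefore zero, as $df(\xi)=0$.
\end{proof}

For a coherent sheaf $\cG$ on $X$, the resolution \eqref{eq:conormal}
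gives an exact sequence, natural in $\cG$:
\begin{multline}\label{eq:first}
0\longrightarrow\Hom(\cK,\cG)\longrightarrow H^0(\cN\otimes\cG)
\xrightarrow{\ \varphi\ }H^0(\cE\otimes\cG)\\
\longrightarrow\Ext^1(\cK,\cG)\longrightarrow H^1(\cN\otimes\cG).
\end{multline}
Next, put
\begin{align*}
W&=H^0(\cO_S)/H^0(\cO_X)=H^1(\cJ_S),\\
U&=\coker\{H^0(\cL)\to H^0(\cL|_S)\}\subset H^1(\cJ_S\otimes\cL),
\end{align*}
where the first line uses $H^1(\cO_X)=0$. Note that $\dim W=\ell-1$.

Let $C\in|\cL|$ have equation $\sigma\in H^0(\cL)$. Multiplication by
$\sigma$ induces a map $\mu_\sigma\colon W\to U$, which depends linearly
on $\sigma$. By Lemma \ref{lem:conormal} and Serre duality,
\[
\Ext^i(\cK,\cL^{-k})=H^{2-i}(\cJ_S\otimes\cL^k)^\vee .
\]
So applying $\Hom(\cK,-)$ to
$0\to\cL^\vee\xrightarrow{\sigma}\cO_X\to\cO_C\to0$ gives the exact
sequence on which the paper rests:
\begin{multline}\label{eq:key}
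\Hom(\cK,\cO_X)\longrightarrow\Hom(\cK,\cO_C)\longrightarrow
H^1(\cJ_S\otimes\cL)^\vee\\
\longrightarrow W^\vee\longrightarrow\Ext^1(\cK,\cO_C)\longrightarrow
H^0(\cJ_S\otimes\cL)^\vee.
\end{multline}
By functoriality of Serre duality, the arrow into $W^\vee$ is the
surjection onto $U^\vee$ followed by $\mu_\sigma^\vee$.

\section{Curves on regular surfaces and their obstruction spaces}
\label{sec:obs}

In this section and the next we make all the assumptions of Theorem
\ref{thm:main}. Each $C\in|\cL|$ is a Cartier divisor on a smooth surface,
so there is an exact sequence of vector bundles
\begin{equation}\label{eq:normal}
0\longrightarrow\cN_{C/X}\longrightarrow\cN_{C/P}\longrightarrow\cN|_C
\longrightarrow0.
\end{equation}
Here $\cN_{C/X}=\cL|_C$, and $h^0(\cN_{C/X})=n$ because $H^1(\cO_X)=0$.
Consider the composition
\[
\psi_C\colon H^0(\cN_{C/P})\longrightarrow H^0(\cN|_C)
\xrightarrow{\ \varphi\ }H^0(\cE|_C).
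\]
It evaluates a homomorphism $\cJ_{C/P}\to\cO_C$ on the components of
$s_0$. Its kernel is thus $H^0(\cN_{C/Y})$, which equals $H^0(\cN_{C/X})$
by (A5). We define the \emph{obstruction space} of $C$ to be
$Q_C=\coker\psi_C$.

\begin{lemma}\label{lem:fiber}
For every $C\in|\cL|$ we have $H^1(\cE|_C)=0$ and $\dim Q_C=n$. The
connecting map of \eqref{eq:first} induces an isomorphism
$Q_C\simeq\Ext^1(\cK,\cO_C)$.
\end{lemma}

\begin{proof}
The map $\cN_{C/P}\to\cN|_C$ is onto, and $\cN|_C\to\cE|_C$ is onto
outside the finite set $S$. Since $C$ is a curve, (A6) gives
$H^1(\cN|_C)=H^1(\cE|_C)=0$. Lemma \ref{lem:conormal} shows that
$c_1(\cN)-c_1(\cE|_X)=K_X$. By Riemann-Roch and adjunction,
\[
h^0(\cN_{C/P})-h^0(\cE|_C)=(K_X+C)\cdot C+2\chi(\cO_C)=0.
\]
Hence $\dim Q_C=\dim\ker\psi_C=n$.

Inside $H^0(\cN|_C)$, let $A$ be the image of $H^0(\cN_{C/P})$ and let
$B=\Hom(\cK,\cO_C)$ be the kernel of $\varphi$. Condition (A5) says that
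$A\cap B=0$. As $C$ has no embedded points, $\Hom(\cO_S,\cO_C)=0$, so
$\Hom(\omega_X^\vee,\cO_C)$ injects into $B$. By \eqref{eq:normal} and
Serre duality on $C$,
\[
\operatorname{codim}A\leq h^1(\cL|_C)=h^0(\omega_X|_C)\leq\dim B.
\]
Therefore $H^0(\cN|_C)=A\oplus B$, and $Q_C$ is the cokernel of
$H^0(\cN|_C)\to H^0(\cE|_C)$. Since $H^1(\cN|_C)=0$, this cokernel is
$\Ext^1(\cK,\cO_C)$ by \eqref{eq:first}.
\end{proof}

Restriction to $C$ defines a map $\rho_C\colon H^0(P,\cE)\to Q_C$. By
naturality of \eqref{eq:first}, it factors as
\[
H^0(P,\cE)\xrightarrow{\ \partial\ }\Ext^1(\cK,\cO_X)=W^\vee
\longrightarrow\Ext^1(\cK,\cO_C)=Q_C,
\]
where $\partial$ is restriction to $X$ followed by the connecting map. In
particular $\partial$ does not depend on $C$.

\begin{prop}\label{prop:res}
The map $\partial$ is surjective, $\dim U=\ell-n-1$, and for every
$C=Z(\sigma)\in|\cL|$ the sequence
\[
0\longrightarrow U^\vee\xrightarrow{\ \mu_\sigma^\vee\ }W^\vee
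\longrightarrow Q_C\longrightarrow0
\]
is exact.
\end{prop}

\begin{proof}
By (A7) and the last claim of Lemma \ref{lem:conormal}, the evaluation map
\[
\mathrm{ev}\colon H^0(P,\cE)\longrightarrow
\bigoplus_{\xi\in S}\coker\varphi(\xi)
\]
has rank at least $\ell-1$. We use this twice.

If $\partial s=0$, then $s|_X\in\varphi(H^0(\cN))$, so $\mathrm{ev}(s)=0$.
Thus $\partial$ has rank at least $\ell-1=\dim W$ and is surjective.

If some $C\in|\cL|$ contained $S$, we would likewise have
$\ker\rho_C\subset\ker\mathrm{ev}$. Then $n=\dim Q_C\geq\ell-1$, contrary
to (A2). Thus $H^0(\cJ_S\otimes\cL)=0$, and $\dim U=\ell-n-1$.

Now \eqref{eq:key} shows that $U^\vee\to W^\vee\to Q_C\to0$ is exact. The
three spaces have dimensions $\ell-n-1$, $\ell-1$ and $n$, so the first
map is injective.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\emph{The obstruction bundle.}
Every $C\in|\cL|$ is a local complete intersection in $P$. By (A6),
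$\Hilb P$ is smooth at $C$, with tangent space $H^0(\cN_{C/P})$
\cite[Thm.~4.3.5]{ser}. The map $|\cL|\to\Hilb P$ is injective, and its
differential is the inclusion of $H^0(\cN_{C/X})$, so it is an embedding.
By Lemma \ref{lem:fiber} and semicontinuity, $|\cL|$ has a smooth open
neighborhood $\cH\subset\Hilb P$ on which $H^1(\cE|_C)=0$.

Let $p$ and $q$ be the projections of the universal curve over $\cH$ to
$\cH$ and to $P$. Then $\cV=p_*q^*\cE$ is a vector bundle with fibers
$H^0(\cE|_C)$, and its formation commutes with base change. Each
$s\in H^0(P,\cE)$ therefore induces a section $\tilde s$ of $\cV$ with
zero scheme $\cH\cap\Hilb Z(s)$.

The section $\tilde s_0$ vanishes on $|\cL|$, and its derivative at $C$ is
$\psi_C$. By Lemma \ref{lem:fiber},
\[
\cQ=\coker\{d\tilde s_0\colon\cT_{\cH}|_{|\cL|}\to\cV|_{|\cL|}\}
\]
is a vector bundle of rank $n$ on $|\cL|\simeq\PP^n$, with fibers $Q_C$.
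The section $\tilde s$ induces a section $\bar s$ of $\cQ$, with
$\bar s(C)=\rho_C(s)$. By Proposition \ref{prop:res}, the sections
$\bar s$ generate $\cQ$, and we have a sequence of vector bundles
\begin{equation}\label{eq:steiner}
0\longrightarrow U^\vee\otimes\cO_{|\cL|}(-1)\xrightarrow{\ \mu^\vee\ }
W^\vee\otimes\cO_{|\cL|}\longrightarrow\cQ\longrightarrow0,
\end{equation}
which is exact because it is exact on every fiber. If $h$ is the
hyperplane class, then $c(\cQ)=(1-h)^{-(\ell-n-1)}$, whence
\[
\int_{|\cL|}c_n(\cQ)=\binom{\ell-2}{n}.
\]

\emph{The zeros of $\bar s$.}
Since the $\bar s$ generate $\cQ$, the pairs $(s,C)$ with $\bar s(C)=0$
form a vector bundle over $|\cL|$ whose total space has dimension
$h^0(P,\cE)$. By (A3), the pairs in which $C$ fails to be smooth and
irreducible form a subset of smaller dimension. Apply generic smoothness
to the projection to $H^0(P,\cE)$. We find that for general $s$ the zero
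scheme of $\bar s$ is finite and reduced, and consists of smooth
irreducible curves. Their number is $\int c_n(\cQ)$. Fix such an $s$.

\emph{The curves in $Y_t$.}
At a point $C\in|\cL|$ choose analytic coordinates
$(x,y)\in\CC^k\times\CC^n$ on $\cH$, centered at $C$, with
$|\cL|=\{x=0\}$. Write $\tilde s_0=\sum_{i=1}^k x_ie_i$, where the $e_i$
are local sections of $\cV$. They are independent at $C$, because
$\ker\psi_C$ is the tangent space of $|\cL|$. Complete them to a frame of
$\cV$, which has rank $k+n$. In this frame
\[
\tilde s_0=(x,0),\qquad \tilde s=(u(x,y),v(x,y)),\qquad \bar s=v(0,y).
\]
For $t\neq0$ the scheme $\Hilb Y_t$ is thus defined near $C$ by
\begin{equation}\label{eq:system}
x+t\,u(x,y)=0,\qquad v(x,y)=0.
\end{equation}
If $\bar s(C)\neq0$, then $C$ has a neighborhood in which
\eqref{eq:system} has no solution for any $t$. If $\bar s(C)=0$, then
$\partial v/\partial y$ is invertible at $C$, and hence so is the Jacobian
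of \eqref{eq:system} at $C$ for $t=0$. By the implicit function theorem,
$C$ has a neighborhood in which \eqref{eq:system} has exactly one solution
$C_t$ for each small $t$. This solution is reduced and holomorphic in $t$,
and $C_0=C$.

Take the neighborhoods of the zeros of $\bar s$ to be pairwise disjoint.
For small $t\neq0$, the union of all the chosen neighborhoods meets
$\Hilb Y_t$ in exactly $\binom{\ell-2}{n}$ reduced points $C_t$. These
curves are isolated in $Y_t$. They are smooth and irreducible, being small
deformations of smooth irreducible curves. \qed

\begin{remark}\label{rem:indep}
The subspace $\sigma H^0(\cO_S)\subset H^0(\cL|_S)$ consists of the
sections that vanish on $S\cap C$. Directly from the definitions,
therefore,
\begin{equation}\label{eq:coker}
\coker\mu_\sigma=\coker\{H^0(\cL)\to H^0(\cL|_{S\cap C})\}.
\end{equation}
So Proposition \ref{prop:res} implies that the nodes on any member of
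$|\cL|$ impose independent conditions on $|\cL|$. This fact is the
starting point of the proof in \cite{kn}, while here it is a by-product.
It shows in particular that no node is a base point of $|\cL|$. For
general $s$ the curves $C_0$ thus avoid $S$, and $Y_t$ is smooth along the
$C_t$.
\end{remark}

\section{$K3$ surfaces in complete intersection threefolds with nodes}
\label{sec:k3}

Let $X=Z(F_1,\ldots,F_{r-2})\subset P=\PP^r$ be a smooth complete
intersection $K3$ surface of degree $2e$ and type
$(c_1,\ldots,c_{r-4};a,b)$. Linear equations are allowed, and $b$ is
assumed to be the least of the degrees. Put $\ell=2eab$. A smooth curve
$D\in|\cO_X(b)|$ has genus $eb^2+1$ and canonical bundle $\cO_D(b)$, so
\[
m:=\dim|\cO_D(a)|=
\begin{cases}
\ell-eb^2-1&\text{if }a>b,\\
eb^2&\text{if }a=b.
\end{cases}
\]
In both cases $m<\ell$.

Let $\cL$ be the line bundle of a smooth irreducible curve of genus $g$ on
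$X$. Then $\dim|\cL|=g$ and $H^1(\cL)=H^2(\cL)=0$, so that
$h^1(\cN_{C/X})=h^2(\cO_X)=1$ for all $C\in|\cL|$. Throughout this section
we assume:
\begin{equation}\label{eq:hyp}
\cL\text{ and }\cO_X(1)\text{ are independent in }\Pic X,\quad
H^0(\cL(-b))=0,\quad g<m.
\end{equation}

Choose a general form $\alpha$ of degree $b$, then a general form $\beta$
of degree $a$, and put
\[
s_0=(F_1,\ldots,F_{r-4},\ \alpha F_{r-3}+\beta F_{r-2}).
\]
Then $Y=Z(s_0)$ is a complete intersection of type
$(c_1,\ldots,c_{r-4},a+b)$ with trivial canonical bundle, and $Z$ is
smooth along $X$. The singular points of $Y$ on $X$ form the set
$S=X\cap Z(\alpha,\beta)$, which by Bertini's theorem consists of $\ell$
reduced points. They are nodes, since $F_{r-3},F_{r-2},\alpha,\beta$ give
local coordinates on $Z$ there. As $g<m<\ell$, conditions (A1)--(A3) hold.

We identify a section $\nu$ of $\cN$ with the tuple
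$(\nu(F_1),\ldots,\nu(F_{r-2}))$. The section
\[
\kappa=(0,\ldots,0,\beta,-\alpha)
\]
is killed by $\varphi$, so it spans
$\Hom(\cK,\cO_X)=H^0(\omega_X)\simeq\CC$.

We need two general position statements. The first is a variant of
\cite[Lemma~1.10]{kl1} and \cite[Prop.~6.5]{kn}. The second is
\cite[Lemma~6.3]{kn}; for its proof compare also \cite[\S1]{yu}.

\begin{lemma}\label{lem:kappa}
The equations $F_j$ can be chosen so that, for general $\alpha,\beta$ and
all $C\in|\cL|$, the section $\kappa|_C$ does not lift to
$H^0(\cN_{C/P})$.
\end{lemma}

\begin{proof}
For $\nu\in H^0(\cN)$ let $\lambda(\nu)\in H^2(\cO_X)\simeq\CC$ be the
product of its Kodaira-Spencer class with $c_1(\cL)\in H^1(\Omega_X^1)$.
If $\nu|_C$ lifts to $H^0(\cN_{C/P})$, then the divisor $C$, and hence
$\cL$, extends to the first order deformation of $X$ defined by $\nu$.
This forces $\lambda(\nu)=0$ \cite[Thm.~3.3.11]{ser}. It therefore
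suffices to arrange that $\lambda$ is not identically zero on
\[
H^0(\cN_{X/Z})=\{\nu\mid\nu(F_j)=0\text{ for }j\leq r-4\},
\]
of which $\kappa$ is a general element.

First, $\lambda\neq0$. Otherwise $c_1(\cL)$ would annihilate the kernel of
$H^1(\cT_X)\to H^1(\cT_P|_X)$, and by Serre duality it would come from
$H^1(\Omega^1_P|_X)$. By the Euler sequence that space is spanned by the
hyperplane class, which contradicts \eqref{eq:hyp}.

Suppose that $\lambda$ vanishes on $H^0(\cN_{X/Z})$. As $X$ is
projectively normal, $\lambda$ is nonzero on a tuple whose only nonzero
entry is a monomial $\gamma$, in some position $j\leq r-4$. Write
$\gamma=\gamma'\gamma''$ with $\deg\gamma''=b$. Let $\nu$ have entries
$\gamma$ in position $j$, $\gamma''$ in position $r-2$, and zero
elsewhere. Then $\lambda(\nu)\neq0$, and $\nu$ lies in $H^0(\cN_{X/Z})$
once $F_j$ is replaced by $F_j-\gamma'F_{r-2}$.
\end{proof}

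\begin{lemma}\label{lem:position}
The map $H^0(\cL)\to H^0(\cL|_{S\cap C})$ is onto for every $C\in|\cL|$.
\end{lemma}

\begin{proof}
Embed the smooth irreducible curve $D=X\cap Z(\alpha)$ in $\PP^m$ by
$|\cO_D(a)|$. Since $H^1(\cO_X(a-b))=0$, the set $S$ is a general
hyperplane section of $D$. By the general position theorem
\cite[Ch.~III, \S1]{acgh}, any $m$ points of $S$ are linearly independent,
and hence so are any $g+1$.

No member of $|\cL|$ contains $D$, by \eqref{eq:hyp}. So the sets of $g+1$
independent points of $D$ that lie on a member of $|\cL|$ form a family of
dimension at most $g$. The hyperplanes containing such a set form a family
of dimension at most $g+(m-g-1)<m$. Thus no $g+1$ points of $S$ lie on a
member of $|\cL|$. In other words, $H^0(\cL)\to H^0(\cL|_T)$ is bijective
for each $T\subset S$ with $g+1$ elements, and every $S\cap C$ is
contained in such a $T$.
\end{proof}

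\begin{prop}\label{prop:k3}
Assume \eqref{eq:hyp} and choose the $F_j$ as in Lemma \ref{lem:kappa}.
Then all hypotheses of Theorem \ref{thm:main} hold.
\end{prop}

\begin{proof}
It remains to check (A5)--(A7). Let $C=Z(\sigma)\in|\cL|$.

(A5). We have $U=H^1(\cJ_S\otimes\cL)$ because $H^1(\cL)=0$, and
$\mu_\sigma$ is onto by \eqref{eq:coker} and Lemma \ref{lem:position}. By
\eqref{eq:key}, $\Hom(\cK,\cO_C)$ is spanned by $\kappa|_C$. A section of
$\cN_{C/Y}$ therefore maps to a multiple of $\kappa|_C$ in $H^0(\cN|_C)$.
By Lemma \ref{lem:kappa} this multiple is zero, so the section lies in
$H^0(\cN_{C/X})$.

(A6). By Lemma \ref{lem:kappa}, the connecting map
$H^0(\cN|_C)\to H^1(\cN_{C/X})\simeq\CC$ of \eqref{eq:normal} is onto.
Hence $H^1(\cN_{C/P})\simeq H^1(\cN|_C)$. The latter is a sum of spaces
$H^1(\cO_C(k))$ with $k\geq b$, and each of these injects into
$H^2(\cL^\vee(k))=H^0(\cL(-k))^\vee=0$.

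(A7). Since $X$ is projectively normal and $H^1(\cO_X(a+b))=0$, the
cokernel of the map in (A7) is $H^1(\cJ_S(a+b))$. The Koszul complex
\[
0\longrightarrow\cO_X\longrightarrow\cO_X(a)\oplus\cO_X(b)
\longrightarrow\cJ_S(a+b)\longrightarrow0
\]
identifies it with $H^2(\cO_X)\simeq\CC$.
\end{proof}

\section{Proof of Theorem \ref{thm:cicy}}
\label{sec:appl}

The surfaces are supplied by the following result of Mori \cite{mori} and
Knutsen \cite[Thms.~1.1 and 6.1, Prop.~1.3 and \S5]{kn1}.

\begin{theorem}\label{thm:exist}
Let $e\in\{2,3,4\}$, $b\geq1$, $d\geq1$ and $g\geq0$ be integers
satisfying one of the following conditions:
\begin{itemize}
\item[(i)] $db>eb^2+g$;
\item[(ii)] $d\leq2eb$, $4eg<d^2$ and $(d,g)\neq(2e+1,e+1)$;
\item[(iii)] $(e,b,d,g)$ is one of $(3,1,3,1)$, $(4,1,4,1)$, $(3,2,9,7)$,
$(4,2,12,9)$.
\end{itemize}
Then some smooth complete intersection $K3$ surface $X\subset\PP^{e+1}$ of
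degree $2e$ contains a smooth irreducible curve of degree $d$ and genus
$g$ whose line bundle $\cL$ is independent of $\cO_X(1)$ in $\Pic X$ and
satisfies $H^0(\cL(-b))=0$.
\end{theorem}

Take a row of Table \ref{tab}, and a pair $(d,g)$ with $g<m$ to which
Theorem \ref{thm:exist} applies. Embed $\PP^{e+1}$ linearly in $\PP^r$.
Then \eqref{eq:hyp} holds, so Proposition \ref{prop:k3} and Theorem
\ref{thm:main} apply.

Let $\Sigma\subset H^0(P,\cE)$ be the set of sections whose zero scheme
contains a smooth, irreducible, isolated curve of degree $d$ and genus
$g$. It is constructible, being the image of an open subset of the
relative Hilbert scheme. By Theorem \ref{thm:main}, its Zariski closure
contains the line $\{s_0+ts\}$ for general $s$, and so is all of
$H^0(P,\cE)$. Hence $\Sigma$ contains a dense open set.

\begin{table}[ht]
\caption{Degrees and genera obtained, for $g<m$}\label{tab}
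\footnotesize
\begin{tabular}{|c|c|c|c|c|c|l|}\hline
$Y$ & $X$ & $e$ & $\ell$ & $m$ & by (i) & $(d,g)$ by (ii) or (iii)\\
\hline\hline
$(5)$ & $(4,1)$ & 2 & 16 & 13 & $d\geq g+3$ & $(3,1)$\\ \hline
$(5)$ & $(3,2)$ & 3 & 36 & 23 & $2d\geq g+13$ &
 $(9,7),(10,8),(11,10)$\\ \hline
$(2,4)$ & $(2;3,1)$ & 3 & 18 & 14 & $d\geq g+4$ &
 $(3,1),(4,1),(5,2)$\\ \hline
$(2,4)$ & $(2;2,2)$ & 4 & 32 & 16 & $2d\geq g+17$ &
 $(12,9),(13,10),$\\
 & & & & & & $(14,12),(15,14)$\\ \hline
$(3,3)$ & $(3;2,1)$ & 3 & 12 & 8 & $d\geq g+4$ &
 $(3,1),(4,1),(5,2)$\\ \hline
$(3,2,2)$ & $(3,2;1,1)$ & 3 & 6 & 3 & $d\geq g+4$ &
 $(3,1),(4,1),(5,2)$\\ \hline
$(2,2,3)$ & $(2,2;2,1)$ & 4 & 16 & 11 & $d\geq g+5$ & $(7,3)$\\ \hline
$(2,2,2,2)$ & $(2,2,2;1,1)$ & 4 & 8 & 4 & $d\geq g+5$ &
 $(4,1),(5,1),(6,2),(7,3)$\\ \hline
\end{tabular}
\end{table}

For $g=0$, every $d\geq1$ satisfies (i) or (ii) in every row. For
$g\geq1$, the last two columns of Table \ref{tab} cover all pairs listed
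in (a)--(e). This proves Theorem \ref{thm:cicy}. \qed

\begin{thebibliography}{99}

\bibitem{acgh} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris,
\textit{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss.
\textbf{267}, Springer (1985).

\bibitem{cl} H.~Clemens, \textit{Homological equivalence, modulo algebraic
equivalence, is not finitely generated}, Publ. Math. IHES \textbf{58}
(1983), 19--38.

\bibitem{ck} H.~Clemens, H.~P.~Kley, \textit{Counting curves that move
with threefolds}, J. Algebraic Geom. \textbf{9} (2000), 175--200.

\bibitem{dk} I.~Dolgachev, M.~Kapranov, \textit{Arrangements of
hyperplanes and vector bundles on $\PP^n$}, Duke Math. J. \textbf{71}
(1993), 633--664.

\bibitem{EJS} T.~Ekedahl, T.~Johnsen, D.~E.~Sommervoll, \textit{Isolated
rational curves on $K3$-fibered Calabi-Yau threefolds}, Manuscripta Math.
\textbf{99} (1999), 111--133.

\bibitem{gh} P.~Griffiths, J.~Harris, \textit{Residues and zero-cycles on
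algebraic varieties}, Ann. of Math. \textbf{108} (1978), 461--505.

\bibitem{katz} S.~Katz, \textit{On the finiteness of rational curves on
quintic threefolds}, Compositio Math. \textbf{60} (1986), 151--162.

\bibitem{kl1} H.~P.~Kley, \textit{Rigid curves in complete intersection
Calabi-Yau threefolds}, Compositio Math. \textbf{123} (2000), 185--208.

\bibitem{kl2} H.~P.~Kley, \textit{On the existence of curves in
$K$-trivial threefolds}, arXiv:math/9811099.

\bibitem{kn1} A.~L.~Knutsen, \textit{Smooth curves on projective $K3$
surfaces}, Math. Scand. \textbf{90} (2002), 215--231.

\bibitem{kn} A.~L.~Knutsen, \textit{On isolated smooth curves of low
genera in Calabi-Yau complete intersection threefolds}, Trans. Amer. Math.
Soc. \textbf{364} (2012), 5243--5264.

\bibitem{kn2} A.~L.~Knutsen, \textit{Smooth, isolated curves in families
of Calabi-Yau threefolds in homogeneous spaces}, arXiv:math/0110220.

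\bibitem{mori} S.~Mori, \textit{On degrees and genera of curves on smooth
quartic surfaces in $\PP^3$}, Nagoya Math. J. \textbf{96} (1984),
127--132.

\bibitem{og} K.~Oguiso, \textit{Two remarks on Calabi-Yau Moishezon
threefolds}, J. Reine Angew. Math. \textbf{452} (1994), 153--161.

\bibitem{ser} E.~Sernesi, \textit{Deformations of algebraic schemes},
Grundlehren Math. Wiss. \textbf{334}, Springer (2006).

\bibitem{yu} X.~Yu, \textit{On smooth and isolated curves in general
complete intersection Calabi-Yau threefolds}, arXiv:1208.6282.

\end{thebibliography}

\end{document}
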